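\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\f}{\tfrac}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\vec\pi}
\newcommand{\vs}{\vec\sigma}
\newcommand{\va}{\vec a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\nn}{\nonumber\\}
\newcommand{\sect}[1]{\vskip3mm\noindent{\bf #1.}\ }

\begin{document}

\title{\bf Integrating out strange quarks in ChPT:\\ the decay constant at three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The low--energy constants of two--flavour chiral perturbation theory depend on the
strange quark mass. This dependence has been known to two loops in the three--flavour
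theory. We go one order further for the decay constant $F$. The term of order $m_s^3$
in $F^2$ is reduced to one--dimensional integrals in $d$ dimensions, and its triple, double
and single chiral logarithms are evaluated in closed form in the standard subtraction
scheme. This fixes the dependence on $m_s$ at three loops up to one constant, which
contains the couplings of order $p^8$.
\end{abstract}

\sect{1}
Chiral perturbation theory \cite{W,GL2,GL3} can be set up with two light flavours
(ChPT$_2$) or with three (ChPT$_3$). The low--energy constants (LECs) of the former are
functions of $m_s$, and the latter predicts their expansion. For the pion
decay constant $F$ at $m_u=m_d=0$ it takes the form
\begin{equation}\label{exp}
Z\equiv\frac{F^2}{F_0^2}=1+z_1y+z_2y^2+z_3y^3+\dots,\qquad
y=\frac{B_0m_s}{NF_0^2},\quad N=16\pi^2,
\end{equation}
where $z_n$ is a polynomial of degree $n$ in $\ell=\ln(B_0m_s/\mu^2)$. The coefficient
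$z_1$ goes back to Ref.~\cite{GL3}. Gasser, Haefeli, Ivanov and Schmid \cite{GHIS}
obtained $z_2$, together with the two--loop relations for $B$ and the $l_i$. In this letter
we determine the three--loop coefficient $z_3$, apart from its $m_s$--independent term.
The result is Eq.~(\ref{result}).

Earlier work bears on the problem as follows.
i) The two--loop relation for $F$ also follows from $F_\pi$ in ChPT$_3$ \cite{ABT,ABG}.
ii) The matching has been extended to LECs of order $p^6$ \cite{GHIS6,KM}, to
electromagnetic LECs \cite{HIS} and to any number of flavours \cite{IS}. None of these
calculations goes beyond two loops.
iii) Three--loop results exist for the thermal free energy \cite{GeL} and, in ChPT$_2$, for
$M_\pi$, $F_\pi$ \cite{BH} and two--point functions \cite{LLSV,B26}. Leading logarithms are
known to higher orders for degenerate quarks \cite{BKL}. In all these cases the mesons in the
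loops have a common mass. Here three different masses occur, and to our knowledge not even the
coefficient of $\ell^3$ in $z_3$ has been given.
iv) We borrow three ideas: $F^2$ is the response of the vacuum energy to a twist
\cite{HL}; the meson field can be factorised in the manner of Callan and Klebanov \cite{CK};
and the locality of counterterms relates graphs with different numbers of loops \cite{W,BC}.

\sect{2}
We set $m_u=m_d=0$ and work in Euclidean space, with $d=4-2\e$ and $\omega=1-\e$.
Consider a constant isovector axial field $\va_\mu=a_\mu\vec e$, $\vec e^{\,2}=1$, which enters
through $D_\mu U=\p_\mu U+\f i2\{\va_\mu\cdot\vec\tau,U\}$. In ChPT$_2$ the axial correlator is
$F^2(\delta_{\mu\nu}-q_\mu q_\nu/q^2)+O(q^2\ln q^2)$. In ChPT$_3$ its one--particle reducible
graphs are proportional to $q_\mu q_\nu$. Hence $\f12F^2a_\mu a_\mu$ is the quadratic term in the
one--particle irreducible vacuum energy of ChPT$_3$. We put $a_\mu a_\mu=1$ and may average over the
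directions of $a_\mu$ and $\vec e$. The field strengths vanish. Anomalous vertices do not contribute at this
order, since there are too few independent vectors to saturate the $\varepsilon$--tensor.

We use units with $B_0m_s=1$, so that the squared masses are $x_\pi=0$, $x_K=1$ and
$x_\eta=h\equiv\f43$, and we write $\lambda=\ln\f43$. The couplings $L_i$ are those of Ref.~\cite{GL3}.
The $C_i$ are those of Refs.~\cite{BCE1,BCE2}, made dimensionless with $F_0^2$.
Through Section~7, a factor $N$ is absorbed in each loop integral and each $L_i$, and $N^2$
in each $C_i$. The expansion parameter is then $g=2y$.

With $D_P(k)=1/(k^2+x_P)$ and $t=q^2$, we define
\begin{align}
&\int_q=c\int_0^\infty dt\,t^{\omega},\quad c=\frac1{\Gamma(1+\e)\Gamma(1-\e)},\qquad
A_P=\int_kD_P=-\frac{x_P^\omega}{\e},\nn
&B_{PQ}(t)=\int_kD_P(k)D_Q(q-k),\qquad A\equiv A_K,\quad E\equiv A_\eta .
\end{align}
A factor $e^{-\e\ell}$ per loop is understood. This measure differs from the standard one
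\cite{BCE2} by a factor $1+O(\e^2)$. That amounts to a shift of $\ell$ by $O(\e)$ and
does not affect renormalised quantities. The bare couplings are thus the standard renormalised
ones plus pure poles. We need the combinations
\begin{align}
&n_K=8L_4+4L_5,&&L_K=16L_6+8L_8-n_K,\nn
&n_\eta=8L_4+\f{16}3L_5,&&L_\eta=16(L_6+L_7+L_8)-n_\eta ,
\end{align}
and the coefficients of $1/\e$ in $L_i=L_i^r-\Gamma_i/2\e$ \cite{GL3},
\begin{equation}\label{Lpoles}
(L_1,L_2,L_3,L_4,L_K,L_\eta):\quad
\left(-\f3{64},\,-\f3{32},\,0,\,-\f1{16},\,\f29,\,\f1{18}\right).
\end{equation}

The calculation becomes manageable in the coordinates
\begin{equation}
U=\xi W\xi,\quad \xi={\rm diag}\big(e^{i(\vp\cdot\vec\tau+\alpha)/2},e^{-i\alpha}\big),\quad
W=\exp i\theta\begin{pmatrix}0&n\\n^\dagger&0\end{pmatrix},\quad z=2n\sin\f\theta2,
\end{equation}
where $n$ is a unit doublet. The field $z$ describes the kaons and $\alpha$ the eta. One has
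$D_\mu U=\xi(\nabla_\mu W+\f i2\{b_\mu,W\})\xi$, where
$b_\mu={\rm diag}(\vec v_\mu\cdot\vec\tau+\p_\mu\alpha,-2\p_\mu\alpha)$ and
\begin{align}
&\vec v_\mu=(\va_\mu+\p_\mu\vp)_\parallel+\cos|\vp|\;\va_{\mu\perp}
+\frac{\sin|\vp|}{|\vp|}(\p_\mu\vp)_\perp,\nn
&\nabla_\mu z=\p_\mu z+\f i4\big[\vp\times(2\va_\mu+\p_\mu\vp)\big]\cdot\vec\tau z+O(\pi^3).
\end{align}
The projections refer to the direction of $\vp$. Let $\vr=z^\dagger z$, $\vs=z^\dagger\vec\tau z$,
$j_\mu={\rm Im}\,z^\dagger\nabla_\mu z$ and $\vec J_\mu={\rm Im}\,z^\dagger\vec\tau\p_\mu z$.
The cross term between $\nabla W$ and $b$ vanishes, because it pairs an off--diagonal matrix
with a block--diagonal one. Taking traces in the basis formed by $n$, its orthogonal doublet
and the strange direction gives the exact leading lagrangian,
\begin{align}\label{L2}
g\mathcal L_2={}&|\nabla z|^2+\frac{(\p\vr)^2}{16-4\vr}-\f14j^2+3(\p\alpha)^2
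+\f1{16}(\vs\cdot\vec v)^2-(2-\vr)\cos2\alpha\nn
&+(1-\f14\vr)\big[\vec v^{\,2}-\f32\vs\cdot\vec v_\mu\p_\mu\alpha-\f94\vr(\p\alpha)^2\big].
\end{align}
The propagators of $z,\vp,\alpha$ are $gD_K$, $\f g2D_\pi$, $\f g6D_\eta$. Pion tadpoles
and other scaleless integrals vanish. Apart from six--field terms, which occur only in products of tadpoles,
the vertices that contribute are
\begin{align}\label{vert}
V_4={}&\f18[(z^\dagger\p z)^2+{\rm h.c.}]-\vr[\f94(\p\alpha)^2+2\alpha^2]-\f43\alpha^4\nn
&-\f14\vr(\p\vp)^2+\f12(\vp\times\p_\mu\vp)\cdot\vec J_\mu-\f32\vs\cdot\p_\mu\vp\,\p_\mu\alpha,\nn
V_3={}&-\f12\vr\,\va_\mu\cdot\p_\mu\vp+(\vp\times\va_\mu)\cdot\vec J_\mu
-\f32\vs\cdot\va_\mu\p_\mu\alpha-2\vp^2\,\va_\mu\cdot\p_\mu\vp,\nn
V_5={}&\f18(\vs\cdot\va_\mu)(\vs\cdot\p_\mu\vp)-\f14j_\mu\,\vs\cdot(\vp\times\va_\mu)
+\f38\vr\,\vs\cdot\va_\mu\p_\mu\alpha,\nn
W_2={}&-\f14\vr-\f23\vp^2,\qquad W_4=\f1{48}\vr^2+\f13\vr\,\vp^2 .
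\end{align}
Here $W_{2,4}$ are the terms of order $a^2$, averaged over $\vec e$.

For the higher--order lagrangians we need the usual building blocks. Put
$w_\mu=\vec v_\mu\cdot\vec\tau+3\p_\mu\alpha$ and
$\Phi=\left(\begin{smallmatrix}0&z\\z^\dagger&0\end{smallmatrix}\right)$. With the sign of $u_\mu$
reversed relative to Ref.~\cite{BCE1},
\begin{align}\label{blocks}
&u_\mu=b_\mu+\begin{pmatrix}-\f18\{zz^\dagger,w_\mu\}&\nabla_\mu z+\f18z(\nabla_\mu z)^\dagger z\\
{\rm h.c.}&\f14z^\dagger w_\mu z\end{pmatrix}+O(z^4),\nn
&\chi_+=4(H\cos2\alpha+G\sin2\alpha),\qquad\chi_-=4i(H\sin2\alpha-G\cos2\alpha),
\end{align}
where $H={\rm diag}(-\f14zz^\dagger,1-\f14\vr)$ and $G=\f12\sqrt{1-\vr/4}\;\Phi$.

\sect{3}
We show how the method works by recovering the two--loop relation. The formulae are written
with the accuracy needed at three loops.

Products of tadpoles follow from the Gaussian average of the lagrangian. Let
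$\langle z_iz_j^*\rangle=r\delta_{ij}$, $\langle\p z_i\cdot\p z^*_j\rangle=\kappa\delta_{ij}$,
$\langle\alpha^2\rangle=\alpha_2$ and $\langle(\p\alpha)^2\rangle=\beta_2$. From Eqs.~(\ref{L2}) and
(\ref{blocks}), the average of $g(\mathcal L_2+\mathcal L_4)$ is $\cU+a^2\cW$, with
\begin{align}\label{UW}
\cU={}&2\kappa+2r+3\beta_2+4\alpha_2-\f92r\beta_2-4r\alpha_2-4\alpha_2^2
+\f3{16}\kappa r^2+\f{27}8r^2\beta_2+4r\alpha_2^2\nn
&+g\big\{8L_4[(2\kappa+3\beta_2)(1-r-2\alpha_2)-\f92r\beta_2]
-\Lambda_K\kappa^2-9\Lambda_\eta\kappa\beta_2\nn
&\qquad+L_5[8\kappa+16\beta_2-16\kappa\alpha_2-6r\kappa-34r\beta_2]\nn
&\qquad+(L_K+n_K)(2r-\f32r^2)+4(L_\eta+n_\eta)\alpha_2(1-2r)\big\},\nn
\cW={}&1-\f12r+\f18r^2+g\big\{8L_4[1-\f32r-2\alpha_2+\f78r^2+3r\alpha_2+2\alpha_2^2]\nn
&\qquad+L_5[-2r+\f52r^2+4r\alpha_2]-\Pi_K\kappa(1-\f12r)-\f92\Pi_\eta\beta_2(1-2r)\big\}.
\end{align}
Terms that affect only the eta propagator at second order are not needed. The abbreviations are
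\begin{align}
&\Pi_K=16(L_1+\f1dL_2)+(4+\f4d)L_3,&&\Lambda_K=(16+\f8d)L_1+(4+\f{20}d)L_2+(6+\f6d)L_3,\nn
&\Pi_\eta=\f{16}3(L_1+\f1dL_2)+\f89(1+\f2d)L_3,&&\Lambda_\eta=\f{16}3(L_1+\f1dL_2)+\f49(5+\f1d)L_3 .
\end{align}
The dressed inverse propagators are $\f12(k^2\p_\kappa+\p_r)\cU$ for the kaon and
$\f13(k^2\p_{\beta_2}+\p_{\alpha_2})\cU$ for the eta. One iterates, starting from
$r=-\kappa=gA$ and $\alpha_2=-\beta_2/h=gE/6$, and inserts the result in $\cW$. At first order the
relative shifts of $x_K$ and $x_\eta$ are $g\delta_K$ and $g\delta_\eta$, where
\begin{equation}\label{shifts}
\delta_K=L_K+\f16E,\qquad\delta_\eta=L_\eta+\f12A-\f13E .
\end{equation}
The kinetic terms of $K,\eta,\pi$ are multiplied by $1+gn_K$, $1+g(n_\eta-\f32A)$ and $1+g(8L_4-\f12A)$.

The other two--loop graphs are sunsets with two vertices $V_3$. Define
$\Theta^P_{\mu\nu}=\int_ll_\mu l_\nu D_P(l+\f q2)D_P(l-\f q2)$. Its longitudinal component is $A_P/2$ and its
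trace is $A_P-(x_P+t/4)B_{PP}$. The first three terms in $V_3$ contribute $g^2$ times
\begin{align}\label{sun}
Z_s&=-\frac18\int_q\frac{(a\cdot q)^2}tB_{KK}=-\frac{A^2}{8d},\qquad
Z_v=-\int_q\frac{a\cdot\Theta^K\cdot a}t=\frac{S_\pi+\f14A^2}d,\nn
Z_\eta&=-\frac38\int_q\frac{(a\cdot q)^2}{t+h}B_{KK}=-\frac{3}{8d}(A^2-hS_\eta).
\end{align}
Their sum is denoted by $Z_\ominus$. The integrals $S_P=\int_qD_PB_{KK}$ are \cite{DT}
\begin{equation}\label{S}
S_\pi=-\frac{\omega A^2}{d-3},\qquad
S_\eta=-\frac{\omega}{d-3}\,\frac{1+4e^{-\e\lambda}}{3\e^2}+\frac83\rho_1+O(\e),
\end{equation}
with $\rho_1=\sqrt2\,{\rm Cl}_2(\arccos\f13)\simeq1.41602$. Collecting terms,
\begin{align}
Z=1&+g(8L_4-\f12A)+g^2\big\{\f18A^2-\f\omega{12}AE+Z_\ominus+16C_{16}\nn
&+(\Pi_K-8L_4-\f\omega2L_K)A+(\Pi_\eta-\f83L_4)E\big\}+O(g^3).
\end{align}
The part of $z_2$ that is free of LECs is therefore
\begin{equation}
-\f{73}{36}\ell^2+(\f{38}9-\f{10}9\lambda)\ell-\f{73}{16}+\f29\lambda+\f43\rho_1 .
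\end{equation}
Ref.~\cite{GHIS} expands $F$ in $x=y[1+y(\f49(\ell+\lambda)+2L_K^r)]$. After this change of
variable, our expression reproduces $a_F$ and every term of $b_F$ in that reference.

\sect{4}
At the next order we write
\begin{equation}\label{z3}
z_3=8\sum_{k=0}^3e^{-k\e\ell}\,T_k ,
\end{equation}
where $T_k$ collects the graphs with $k$ loops, expressed through bare couplings. The term $T_0$ is a
linear combination of couplings of order $p^8$ \cite{BHW}. The graphs in $T_3$ fall into four classes.

a) {\it Products of tadpoles.} The second iteration of Eq.~(\ref{UW}) gives
\begin{equation}
T^a=\f3{64}(1+3\omega)A^3+\f1{24}\omega(4-\omega)A^2E+\f1{48}\omega(3+\omega)AE^2 .
\end{equation}

b) {\it Sunsets with a tadpole.} Closing a kaon loop in $V_5$ multiplies the three vertices used in
Eq.~(\ref{sun}) by $1-\f12gA$, $1-\f14gA$ and $1-gA$. The sunsets are homogeneous of degree $2\omega$ in
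the $x_P$, so the mass shifts (\ref{shifts}) contribute
$2\omega\delta_KZ_\ominus+(\delta_\eta-\delta_K)Z_\eta'$. Here, by integration by parts,
\begin{equation}
Z_\eta'\equiv x_\eta\frac{\p Z_\eta}{\p x_\eta}=\frac{(d+1)S_\eta+3\omega A(A-E)}{8d}.
\end{equation}
Including the kinetic factors,
\begin{equation}
T^b=-\f12A(Z_s+Z_\eta)+\f13\omega EZ_\ominus+\f12(A-E)Z_\eta' .
\end{equation}

c) {\it Two vertices joined by four lines.} An insertion of $W_2$ doubles a propagator. It acts as
$\mathcal D=-\f14\p/\p x_K-\f23\p/\p x_\pi$ on the integrand of the vacuum graph with two vertices
$V_4$. Each contributing graph contains a kaon pair, and we label it by the other pair. Expressing scalar
products through $t$ and inverse propagators, at general $x_K$ and $x_\pi$, we find the vacuum graphs
\begin{align}\label{E}
\cE_{KK}&=-\f3{32}\Big[\int_q(t+2x_K)^2B_{KK}^2-2x_KA^3\Big],\nn
\cE_{\eta\eta}&=-\f9{128}\Big[\int_q(t+\f89)^2B_{KK}B_{\eta\eta}+(4x_K-\f{32}9)A^2E\Big],\nn
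\cE_{\pi\pi}&=-\f3{128}\int_q\Big[(t+2x_\pi)^2+\frac{2(t+4x_\pi)(t+4x_K)}{d-1}\Big]B_{KK}B_{\pi\pi},\nn
\cE_{\pi\eta}&=-\f9{64}\Big[\int_q(t+x_\pi+h)^2B_{KK}B_{\pi\eta}+(2x_K-3h-x_\pi)A^2E\Big].
\end{align}
The derivative with respect to the mass of one line follows from
\begin{align}
\big[(t+x_P+x_Q)^2-4x_Px_Q\big]\frac{\p B_{PQ}}{\p x_P}={}&(d-3)(t+x_P-x_Q)B_{PQ}\nn
&+\omega\big[(t+x_P+x_Q)A_P/x_P-2A_Q\big],
\end{align}
where $A_\pi/x_\pi$ is scaleless and is dropped. Adding the graphs with one $W_4$ and one $V_4$,
\begin{align}
&T^c_{KK}=\mathcal D\cE_{KK}+\f1{32}\Big[\int_q(t+2)B_{KK}^2-2A^3\Big],&&
T^c_{\eta\eta}=\mathcal D\cE_{\eta\eta},\nn
&T^c_{\pi\pi}=\mathcal D\cE_{\pi\pi}-\f18\int_qtB_{KK}B_{\pi\pi},&&
T^c_{\pi\eta}=\mathcal D\cE_{\pi\eta}.
\end{align}

d) {\it Rescattering graphs.} Two vertices $V_3$ are joined by a spectator line of momentum $q$, and the
remaining pair rescatters through $V_4$. In the $K\bar K$ channel, with relative momenta $l,l'$, the four--kaon
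vertex is $(t-4l\cdot l')/16$. Between sources $z^\dagger Mz$ and $z^\dagger M'z$ its flavour factor is
$2({\rm tr}M\,{\rm tr}M'+{\rm tr}MM')$. The chains with sources $\vr$, $\vs$ and $\vec J$ are thus
$\f34tB_{KK}^2$, $\f14tB_{KK}^2$ and $-(\Theta^K)^2$. For a pion spectator, the last term in $V_3$ adds the
transitions $\pi\pi\leftrightarrow K\bar K$. Labelling the graphs by the spectator,
\begin{align}\label{Td}
T^d_\eta&=\frac3{64}\int_q(a\cdot q)^2\frac{t\,B_{KK}^2}{t+h},\nn
T^d_\pi&=\int_q\Big\{(a\cdot q)^2B_{KK}\big[\f3{64}B_{KK}+\f18B_{\pi\pi}\big]
-\frac1{2t}\,a\cdot\Theta^K(\Theta^K+4\Theta^\pi)\cdot a\Big\}.
\end{align}

For a kaon spectator, let $k,k'$ be the momenta of the non--strange mesons. Up to a common phase, $V_3$ produces
$(\pi K)_{I=1/2}$, $(\pi K)_{I=3/2}$ and $\eta K$ with the amplitudes $a\cdot(2q-\f32k)$, $-a\cdot q$ and
$-\f32a\cdot k$. The rescattering vertices, and the weights from isospin traces and propagator normalisations, are
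\begin{equation*}
\begin{array}{c|cccc}
&(\pi K)_{1/2}&(\pi K)_{3/2}&\pi K\leftrightarrow\eta K&\eta K\\ \hline
\text{vertex}&\ t+1-\f32k\cdot k'\ &\ -\f12(t+1)\ &\ -\f32k\cdot k'\ &\ -\f92k\cdot k'-4\\
\text{weight}&1/6&1/3&1/3&1/18
\end{array}
\end{equation*}
Terms that cancel the kaon propagator in a $\pi K$ loop leave a pion tadpole and are omitted. The terms with
$k\cdot k'$ combine into a square. With
\begin{equation}
q_\mu I_P=\int_kk_\mu D_P(k)D_K(q-k),\quad
X_{\mu\nu}=\int_k\big[(2q-\f32k)_\mu D_\pi(k)-\f32k_\mu D_\eta(k)\big]k_\nu D_K(q-k),
\end{equation}
the result is
\begin{equation}\label{TdK}
T^d_K=\int_q\Big\{\frac{(a\cdot q)^2}6\big[(2B_{\pi K}-\f32I_\pi)^2-B_{\pi K}^2\big]
-\frac{a\cdot XX^T\!\cdot a+2(a\cdot q)^2I_\eta^2}{4(t+1)}\Big\}.
\end{equation}
Here $2tI_P=(t+1-x_P)B_{PK}+A-A_P$. The tensor $\int_kk_\mu k_\nu D_PD_K$ has the longitudinal component
$\f12(t+1-x_P)I_P+\f12A$ and the trace $A-x_PB_{PK}$.

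The sum of the nine terms in a)--d) is $T_3$, exactly in $d$.

\sect{5}
The graphs in $T_2$ contain one vertex from $\mathcal L_4$. Products of tadpoles are covered by Eq.~(\ref{UW}).
In the sunsets, the propagators are modified as in Section~3, and the three vertices are multiplied by
$1+g(24L_4+4L_5)$, $1+g(8L_4+4L_5)$ and $1+g(8L_4+\f{20}3L_5)$. Eq.~(\ref{blocks}) also gives the new vertices
\begin{align}\label{V3L}
&-g\big[(16L_1+4L_3)\delta_{\mu\nu}\,\va_\rho\cdot\p_\rho\vp+(16L_2+4L_3)\,\va_\mu\cdot\p_\nu\vp\big]
\,{\rm Re}\,\p_\mu z^\dagger\p_\nu z\nn
&-4gL_3(\delta_{\mu\nu}\va_\rho\p_\rho\alpha-\va_\mu\p_\nu\alpha)\cdot{\rm Re}\,\p_\mu z^\dagger\vec\tau\p_\nu z
+2gL_3(t\delta_{\mu\nu}-q_\mu q_\nu)(\vp\times\va_\mu)\cdot\vec J_\nu ,
\end{align}
where $q$ is the pion momentum. Their sunsets add up to $(\f43L_3AE-4L_2A^2)/d-\f{32}9L_3Z_\eta$. In the total, $L_5$
survives only inside $L_K$ and $L_\eta$:
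\begin{align}\label{T2}
T_2={}&L_1\big[(4d-6)A^2+(4d-\f83)AE-\f{8d}9E^2\big]\nn
&+L_2\big[(d+5-\f{12}d)A^2+(4-\f8{3d})AE-\f89E^2\big]\nn
&+L_3\big[(\f{3d-1}2-\f2d)A^2+\f19(10d+4+\f4d)AE-\f4{27}(d+2)E^2-\f{32}9Z_\eta\big]\nn
&+L_4\big[(3-d)A^2+(2-\f{5d}3)AE+\f49(d-1)E^2+24Z_s-8Z_v-8Z_\eta\big]\nn
&+L_K\big[\omega A^2+\f{\e\omega}{12}AE+2\omega Z_\ominus-Z_\eta'\big]
+L_\eta\big[\f{\e\omega}{12}AE+Z_\eta'\big].
\end{align}

The one--loop graphs contain two vertices from $\mathcal L_4$, again covered by Eq.~(\ref{UW}), or one from
$\mathcal L_6$. The latter is needed to second order in $z$ and $\alpha$. In addition to Eq.~(\ref{blocks}), we use
$\chi_{\pm\mu}=f_{\pm\mu\nu}=0$ and
$h_{\mu\nu}=(2\p_\mu\p_\nu+\f12a_\mu a_\nu)\Phi+2\p_\mu\p_\nu\alpha\,{\rm diag}(1,1,-2)$.
A term of order $a^2$ is closed into a tadpole. A term of order $a^0$ shifts $x_K$ by $\delta$ and the slope of the
inverse kaon propagator by $\delta'$, and contributes $-\f12gA(\omega\delta-\delta')$. We obtain
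$T_1=\cC_KA+\cC_\eta E$, with
\begin{align}\label{T1}
\cC_K&=s_K+\f1d\tau_K-\f\omega2(m_6-L_Kn_K)+\f{\e\omega}4L_K^2+(\Pi_K-8L_4)(\omega L_K-n_K)+\Pi_KL_K,\nn
\cC_\eta&=s_\eta+\f1d\tau_\eta+(\Pi_\eta-\f83L_4)(\omega L_\eta-n_\eta)+\Pi_\eta L_\eta ,
\end{align}
and
\begin{align}\label{Ci}
s_K&=4(C_1+4C_2+2C_6+2C_7+C_8+2C_{12}+4C_{13}+C_{14}-4C_{16}-C_{26}-4C_{28}),\nn
\tau_K&=4(C_5+2C_6+C_{10}+4C_{11}-2C_{12}-4C_{13}+2C_{22}+4C_{23}),\nn
m_6&=8(-C_{12}-2C_{13}-C_{14}-C_{15}-2C_{16}+3C_{19}+4C_{20}+6C_{21}+C_{31}+2C_{32}),\nn
s_\eta&=\f{32}{27}(C_1+6C_2+C_3)+\f{16}9(C_6+2C_7-C_9+C_{11})-\f{32}3(C_{16}+C_{28}),\nn
\tau_\eta&=\f{64}{27}C_4+\f{32}9(C_6-C_9+C_{11}+2C_{23}-C_{24}).
\end{align}

\sect{6}
By Eq.~(\ref{z3}), the logarithms in $z_3$ are determined by the poles of the $T_k$. We obtain these from the
large--$t$ expansion
\begin{align}\label{asy}
B_{PQ}={}&\frac{\omega\,\Gamma(1-\e)^2}{\e\,\Gamma(2-2\e)}\,t^{-\e}
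\Big[1+\frac{2(x_P+x_Q)}t+\frac{(x_P-x_Q)^2}{t^2}\Big]^{\frac12-\e}\nn
&+\Big\{A_P\sum_{n\ge0}\frac{(1/2)_n}{(d/2)_n}\frac{(-4x_Pt)^n}{(t+x_Q-x_P)^{2n+1}}+(P\leftrightarrow Q)\Big\}.
\end{align}
The first term comes from expanding the integrand in the masses. The others come from expanding in the momentum of
one line. Every one--loop function $Y$ of Section~4 therefore behaves as $(t^{-\e}Y_h+Y_s)/\e$, where $Y_h$ and $Y_s$
are series in descending integer powers of $t$. There is also a polynomial $Y_p$ such that
$\bar Y=Y-Y_p/\e$ is finite. Put $\hat Y=\f12Y_h+Y_s-Y_p$, and let Res denote the coefficient of $t^{-2}$. For a
rational function $f$ such that the integrals converge at small $t$,
\begin{equation}\label{lemma}
\int_qf\,\bar Y=\frac c{\e^2}\,{\rm Res}[f\hat Y]+O(1),\qquad
\int_qf\,\bar Y\bar Y'=\frac c{\e^3}\,{\rm Res}\big[f(\hat Y\hat Y'+\f1{12}Y_hY_h')\big]+O(1).
\end{equation}

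To prove this, subtract for $t>1$ the asymptotic terms $\sum_jf_{nj}t^{n-j\e}$ with $n\ge-2$. The remaining
integral is finite at $\e=0$. The subtracted terms integrate to $c\sum_jf_{nj}/((j+1)\e-n-2)$. The integrand
is finite as $\e\to0$ for every $t$, so all moments $\sum_jf_{nj}(j\e)^m$ are finite. Hence the terms with
$n>-2$ have no pole. For $n=-2$, the terms with $j=0,1,2$ acquire the weights $1/\e$, $1/2\e$, $1/3\e$. This is
Eq.~(\ref{lemma}).

The difference $\int_qf(YY'-\bar Y\bar Y')$ consists of one-- and two--loop vacuum integrals, which reduce to $A$, $E$,
$S_\pi$ and $S_\eta$. For example, with $f=1$ and $Y=Y'=B_{KK}$ one finds
$\e^3\int_qB_{KK}^2=2+\f53\e+\f12\e^2+O(\e^3)$, the known value (see e.g.\ \cite{MR}).
In Eq.~(\ref{TdK}) the pole of $X_{\mu\nu}$ is $\f14(t+5)\delta_{\mu\nu}/\e$. The two--loop remainder then involves
only the trace, $(t+1)B_{\pi K}+2B_{\eta K}-2A$.

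A contribution with a pole of order $n$ has the form
\begin{equation}\label{form}
\e^{-n}\big\{c_0+\e(c_1-\lambda e_0)+\e^2(c_2-\lambda e_1+\f12\lambda^2e_2+\rho_1c_\rho)+O(\e^3)\big\}.
\end{equation}
Tables~\ref{tab1} and \ref{tab2} list the coefficients. The superscript $(3)$ refers to $T_3$. The superscript $[i]$
refers to the bracket that multiplies $L_i$ in Eq.~(\ref{T2}), and $(2)$ to $T_2$ with the $L_i$ replaced by their poles
(\ref{Lpoles}).

Counterterms are polynomials in the masses. The poles in Eq.~(\ref{z3}) must therefore be free of $\ell$, $\lambda$ and
$\rho_1$. Since $T_1$ is linear in $A$ and $E$, four of the resulting conditions contain no adjustable quantity:
\begin{equation}\label{checks}
c_0^{(2)}=-3c_0^{(3)},\quad e_0^{(2)}=-2e_0^{(3)},\quad
e_2^{(2)}-e_0^{(2)}=e_0^{(3)}-e_2^{(3)},\quad c_\rho^{(2)}=-c_\rho^{(3)}.
\end{equation}
All four hold, and the first involves each of the nine terms in $T_3$.

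The other conditions fix the poles of $\cC_K$ and $\cC_\eta$. The purely numerical poles contribute to $T_1$ with
\begin{equation*}
n=3,\quad c_0=3c_0^{(3)},\quad c_1=-3c_1^{(3)}-2c_1^{(2)},\quad e_0=e_2=e_0^{(3)},\quad
e_1=-e_1^{(3)}-e_1^{(2)},\quad c_2=c_\rho=0.
\end{equation*}
The poles proportional to $L_i^r$ contribute with $n=2$, $c_0=-2c_0^{[i]}$, $e_0=-e_0^{[i]}$ and $c_1=0$. Writing
$z_3=\sum_nq_n\ell^n$ and expanding the exponentials in Eq.~(\ref{z3}), we get
\begin{align}\label{q}
\f18q_3={}&-c_0^{(3)},\qquad
\f18q_2=3c_1^{(3)}+c_1^{(2)}-\lambda e_0^{(3)}+\sum_iL_i^rc_0^{[i]},\nn
\f18q_1={}&-3c_2^{(3)}-2c_2^{(2)}+\lambda(2e_1^{(3)}+e_1^{(2)})+\f12\lambda^2(e_0^{(3)}-e_2^{(3)})
-\rho_1c_\rho^{(3)}\nn
&+\sum_iL_i^r(\lambda e_0^{[i]}-2c_1^{[i]})+[\cC_K+h\,\cC_\eta]_0 ,
\end{align}
where $[\dots]_0$ is the coefficient of $\e^0$.

\sect{7}
The last term in Eq.~(\ref{q}) requires one more step, because Eq.~(\ref{T1}) multiplies bare couplings by
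functions of $d$. Besides Eq.~(\ref{Lpoles}), we need the poles of
\begin{equation}
\cM=m_6-L_Kn_K,\quad \cT_K=\tau_K-(16L_2+4L_3)n_K,\quad \cT_\eta=\tau_\eta-\f{16}9(3L_2+L_3)n_\eta .
\end{equation}
They are implicit in Ref.~\cite{BCE2}, and we derive them here from the graphs at hand. Opening a line, that is, applying
$\delta/\delta D_P(k)$ at $k^2=-x_P$, turns a vacuum graph into an on--shell self--energy. Its poles follow from the
first formula in Eq.~(\ref{lemma}), with an angular average included in Res. Terms with $\lambda$ cancel in the sums
and are omitted.

The constant $\cM$ is the tree contribution of order $g^2$ to the squared kaon mass. By Eq.~(\ref{UW}), the quantity
\begin{align}
&\cM+A(4L_4-\f32L_K-\Lambda_K)+E(\f43L_4-\f\e6L_\eta-\Lambda_\eta)\nn
&\qquad-\f9{32}A^2+\f{\omega-3}{12}AE-\f{\omega+2}{18}E^2+\Sigma_K
\end{align}
must be finite. Here $\Sigma_K$ is half the sum of the kaon openings of Eq.~(\ref{E}). Its poles are given in
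Table~\ref{tab3}. The angular average of the partner of the opened line is the series that multiplies $A_P$ in
Eq.~(\ref{asy}).

Similarly, $-\cT_P/x_P$ is the tree contribution to the coefficient of $(a\cdot k)^2$ in the opened graphs, with the
external line normalised. Let $\theta_P$ be the loop contribution. Then $\cT_P-x_P\theta_P$ is finite. Classes a) and c)
contain no such term. The mass insertions (\ref{shifts}) add up to a finite contribution and are left out, because the
shifts are finite and the one--loop pole does not depend on the masses. In class d), the lines are opened before the tensor
reduction. For the partner $D=D_Q(q-k)$ of the opened line, with $\Delta=k^2+x_Q$, the required averages are
\begin{align}
&\langle D\rangle=\frac1t+\frac{4k^2/d-\Delta}{t^2},\qquad
\langle a\cdot q\,D\rangle=\frac{2a\cdot k}d\Big[\frac1t+\frac{12k^2/(d+2)-2\Delta}{t^2}\Big],\nn
&\langle(a\cdot q)^2D\rangle=\frac{8(a\cdot k)^2}{d(d+2)}\Big[\frac1t+\frac{24k^2/(d+4)-3\Delta}{t^2}\Big],
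\end{align}
up to higher powers of $1/t$ and, in the last one, terms proportional to $a^2$. On shell,
$B_{\pi K}(-1)=\omega/((d-3)\e)$. The finite parts of $B_{\eta K}(-1)$ and $B_{KK}(-h)$ cancel in the total residues, so we
replace these two functions by $1/\e$. The two--loop graphs then give the entries of Table~\ref{tab3}. The graphs with one
vertex from $\mathcal L_4$ follow from Eqs.~(\ref{UW}), (\ref{sun}) and (\ref{V3L}). To the accuracy needed,
\begin{equation}
\e\,\theta_K=-(\f83+\f{16}9\e)L_1-12L_2-\f{16}9L_3+(\f{28}3+\f{128}9\e)L_4,\qquad
\e\,\theta_\eta=-2L_2+\f53L_3+3L_4 .
\end{equation}
In all three cases, the double pole of the one--loop graphs is $-2$ times that of the two--loop graphs, as locality
demands. The result is
\begin{align}
\cM&=\cM^r+\frac{215}{288\e^2}-\frac1\e\big[\f{1951}{3456}+\f{226}9L_1^r+\f{97}9L_2^r+\f{191}{18}L_3
-\f{52}9L_4^r+\f32L_K^r\big],\nn
\cT_K&=\cT_K^r+\frac1{3\e^2}+\frac1\e\big[\f{119}{288}-\f83L_1^r-12L_2^r-\f{16}9L_3+\f{28}3L_4^r\big],\nn
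\cT_\eta&=\cT_\eta^r+\frac1\e\big[\f5{18}-\f83L_2^r+\f{20}9L_3+4L_4^r\big].
\end{align}
Let $Q$ be the value of $\cC_K+h\,\cC_\eta$ at $d=4$, with all couplings replaced by renormalised ones. Inserting the poles in
Eq.~(\ref{T1}) gives
\begin{equation}\label{shift}
[\cC_K+h\,\cC_\eta]_0=Q-\f{1823}{10368}-\f{1364}{81}L_1^r-\f{22}3L_2^r-\f{5941}{972}L_3
+\f{1085}{162}L_4^r-\f7{18}L_K^r+\f19L_\eta^r .
\end{equation}

\sect{8}
We now combine Eqs.~(\ref{q}) and (\ref{shift}) with the tables, and restore the factors of $N$. The three--loop coefficient in
Eq.~(\ref{exp}) is
\begin{align}\label{result}
z_3={}&q_0+q_1\ell+q_2\ell^2+q_3\ell^3,\nn[1ex]
q_3={}&-\f{731}{162},\nn[1ex]
q_2={}&\f{977}{54}-\f{40}{27}\ln\f43
+N\big[\f{13904}{81}L_1^r+\f{5744}{81}L_2^r+\f{7232}{81}L_3-\f{364}{27}L_4^r+2L_K^r-\f73L_\eta^r\big],\nn[1ex]
q_1={}&-\f{27889}{1296}+\f{736}{81}\ln\f43+\f{64}{27}\ln^2\f43+\f{53}{27}\rho_1+8N^2Q\nn
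&+N\big[\f{9184}{81}L_1^r+\f{40}9L_2^r+\f{4970}{243}L_3-\f{8768}{81}L_4^r+\f{118}9L_K^r+\f{31}9L_\eta^r\big]\nn
&+N\ln\f43\,\big[\f{3328}{81}L_1^r+\f{832}{81}L_2^r+\f{2656}{81}L_3-\f{32}{27}L_4^r-\f83L_\eta^r\big].
\end{align}
Written out, with renormalised couplings throughout,
\begin{align}
Q={}&s_K+\f14\tau_K-\f12m_6+\f43s_\eta+\f13\tau_\eta+\f12L_Kn_K
-8L_4(L_K-n_K)-\f{32}9L_4(L_\eta-n_\eta)\nn
&+(16L_1+4L_2+5L_3)(2L_K-n_K)+\f{16}9(4L_1+L_2+L_3)(2L_\eta-n_\eta).
\end{align}
The coefficient of $y^3$ in $F/F_0$ is $\f12z_3-\f14z_1z_2+\f1{16}z_1^3$.

The constant $q_0$ does not depend on $m_s$. It is the finite part of Eq.~(\ref{z3}) at $\ell=0$, and Sections~4 and 5
give its integrals explicitly. We have not evaluated their finite parts. They enter $F$ only in a sum with the
unknown couplings of order $p^8$, so that $q_0$ is a single free parameter in either case.

\sect{9}
As an illustration, consider the two highest logarithms, which involve no couplings beyond order $p^4$. In the spirit of
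Ref.~\cite{GHIS}, they can be combined into one term,
\begin{equation}
z_3=-\f{731}{162}\ln^3\frac{B_0m_s}{\Lambda^2}+O(\ell),\qquad
\ln\frac{\Lambda^2}{\mu^2}=\f{54}{731}\,q_2 .
\end{equation}
By the first relation in Eq.~(\ref{checks}), $\Lambda$ does not depend on $\mu$. We take the central values
$10^3L^r_{1,\dots,8}=0.43$, $0.73$, $-2.35$, $0$, $0.97$, $0$, $-0.31$, $0.60$ at $\mu=770$~MeV \cite{fit}. Then
$q_2\simeq17.7-12.8=4.9$, where the second term is due to the LECs, and $\Lambda\simeq0.9$~GeV. For
$B_0m_s=(485~{\rm MeV})^2$ and $F_0=92.4$~MeV, the cubed logarithm adds about $0.05$ to $F^2/F_0^2$. The one--loop term is
$0.16$ with the same input. This indicates only the order of magnitude: an uncertainty of $0.37\cdot10^{-3}$ in $L_3$ alone
changes $q_2$ by about 5, and the lower powers of $\ell$ need not be small.

\sect{10}
We have carried the matching of the two--flavour decay constant from two loops to three. The factorised coordinates give the leading
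lagrangian in closed form and reduce the three--loop graphs to one--dimensional integrals over products of one--loop functions.
Eq.~(\ref{result}) contains the complete non--analytic dependence of $F$ on $m_s$ at order $m_s^3$.

The calculation reproduces the two--loop result of Ref.~\cite{GHIS} and satisfies the locality conditions (\ref{checks}). These
conditions do not test the subleading coefficients $c_1$, $c_2$ and $e_1$, which rest on the direct evaluation with
Eq.~(\ref{lemma}). The constants $B$ and $l_i$ have not been treated here.

\renewcommand{\arraystretch}{1.45}

\begin{table}[ht]
\[
\begin{array}{c|ccccccc}\hline\hline
&c_0&c_1&c_2&e_0&e_1&e_2&c_\rho\\ \hline
T^a&-\f{217}{432}&\f{755}{1728}&\f1{54}&-\f{25}{54}&\f{13}{27}&-\f{41}{54}&0\\
T^b&\f7{432}&-\f{125}{864}&-\f{253}{1728}&-\f1{36}&-\f5{24}&-\f{35}{108}&\f{19}{216}\\
T^c_{KK}&\f7{16}&\f{59}{576}&\f1{48}&0&0&0&0\\
T^c_{\eta\eta}&\f{1771}{10368}&\f{521}{20736}&\f{5923}{41472}&\f{47}{216}&-\f{31}{432}&\f{47}{216}&0\\
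T^c_{\pi\pi}&\f{11}{128}&\f{121}{2304}&-\f{493}{4608}&0&0&0&0\\
T^c_{\pi\eta}&\f{67}{192}&\f{13}{3456}&\f{3725}{20736}&\f38&\f5{144}&\f38&0\\
T^d_\eta&-\f{175}{1728}&-\f{563}{3456}&-\f{1951}{6912}&-\f1{36}&-\f5{72}&-\f1{36}&\f19\\
T^d_\pi&-\f3{64}&\f{59}{1152}&\f{1109}{2304}&0&0&0&0\\
T^d_K&\f{67}{432}&\f{1621}{5184}&\f{5231}{5184}&\f19&\f{10}{27}&\f19&-\f49\\ \hline
\text{sum }(3)&\f{731}{1296}&\f{65}{96}&\f{2275}{1728}&\f5{27}&\f{29}{54}&-\f{11}{27}&-\f{53}{216}\\ \hline\hline
\int_q{\rm tr}X^2/(t+1)&-\f{79}{18}&-\f{2287}{324}&-\f{1493}{72}&-\f83&-\f{196}{27}&-\f83&\f{32}3\\
\int_qtI_\eta^2/(t+1)&\f{47}{54}&\f{329}{216}&\f{1523}{432}&\f49&\f{10}9&\f49&-\f{16}9\\
\int_qt[(2B_{\pi K}-\f32I_\pi)^2-B_{\pi K}^2]&-\f14&-\f38&-\f1{16}&0&0&0&0\\ \hline\hline
\end{array}
\]
\caption{Poles of the three--loop graphs, in the form (\ref{form}) with $n=3$. The last three rows are the integrals that
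make up $T^d_K$.}\label{tab1}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|ccccccc}\hline\hline
&c_0&c_1&c_2&e_0&e_1&e_2&c_\rho\\ \hline
L_1&\f{1738}{81}&-\f{1256}{81}&0&\f{416}{81}&-\f{352}{81}&-\f{608}{81}&0\\
L_2&\f{718}{81}&-\f{71}{18}&-\f{35}{36}&\f{104}{81}&-\f49&-\f{152}{81}&0\\
L_3&\f{904}{81}&-\f{4213}{972}&\f{439}{216}&\f{332}{81}&-\f{230}{243}&\f{76}{81}&-\f{32}{27}\\
L_4&-\f{91}{54}&\f{3277}{324}&\f{239}{24}&-\f4{27}&\f{266}{81}&\f{124}{27}&-\f83\\
L_K&\f14&-\f{73}{72}&-\f{97}{144}&0&\f19&0&\f14\\
L_\eta&-\f7{24}&-\f{23}{144}&-\f{191}{288}&-\f13&-\f1{18}&-\f13&\f5{12}\\ \hline
(2)&-\f{731}{432}&\f{199}{864}&-\f{3721}{5184}&-\f{10}{27}&\f5{81}&\f29&\f{53}{216}\\ \hline\hline
\end{array}
\]
\caption{The brackets in Eq.~(\ref{T2}), in the form (\ref{form}) with $n=2$. The last row is their sum weighted with the poles
(\ref{Lpoles}), and has $n=3$.}\label{tab2}
\end{table}

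\begin{table}[ht]
\[
\begin{array}{c|cccc}\hline\hline
&\cE_{KK}&\cE_{\eta\eta}&\cE_{\pi\pi}&\cE_{\pi\eta}\\ \hline
\e^2\Sigma_K&\f9{16}+\f{67}{128}\e&\f{2543}{6912}+\f{6743}{27648}\e&\f9{256}-\f{15}{1024}\e&
\f{223}{384}+\f{271}{1536}\e\\ \hline\hline
&T^b&T^d_\eta&T^d_\pi&T^d_K\\ \hline
\e^2\theta_K&-\f16+\f5{36}\e&-\f{19}{96}-\f{35}{1152}\e&-\f5{96}+\f{437}{384}\e&\f1{12}-\f1{36}\e\\
\e^2\theta_\eta&-\f3{16}&-\f1{16}&0&\f14+\f5{24}\e\\ \hline\hline
\end{array}
\]
\caption{Poles of the two--loop self--energies obtained by opening one line, with the conventions of Section~7.}\label{tab3}
\end{table}

\clearpage
\end{document}
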